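\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cov}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Prediction intervals with finite-sample conditional guarantees:\\
optimal length and a computational barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A prediction interval is used after the data have been seen and at one particular regressor, so its coverage should be judged conditionally on both. For the linear model with i.i.d.\ errors, Zhang and Politis gave a bootstrap interval whose conditional coverage is at least $1-\alpha$ with probability tending to $1-\gamma$, when the dimension $p$ and the error law are fixed. We construct an interval for which this probability is at least $1-\gamma$ for every sample size, every design and every error law, and we determine how long such intervals must be. For regular errors and balanced designs, our interval exceeds the oracle length by $n^{-1/2}+(p/n)^{4/5}$ up to logarithms, and this order cannot be improved. Below $p\approx n^{3/8}$ it attains the best possible constant in the $n^{-1/2}$ term, even among intervals that know the regression coefficients. In polynomial time the best excess length is $(p/n)^{1/2}$, up to an arbitrarily small power of $n$, unless worst-case lattice problems have efficient quantum algorithms. The lower bounds already hold for Gaussian regressors and Gaussian errors.
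\end{abstract}

\section{Introduction}

A forecaster has one data set and is asked about one new case. The usual statement that a prediction interval covers with probability $1-\alpha$ averages over data sets that were not observed, and often over new cases that nobody asked about. Much work in predictive inference aims at removing these two averages.

Without regressors the problem was solved by Wilks \cite{Wilks}. Two suitable order statistics of an i.i.d.\ sample enclose a mass of at least $1-\alpha$ with probability at least $1-\gamma$, whatever the distribution. For regression with Gaussian errors there are the tolerance intervals of Wallis \cite{Wallis}. Conformal prediction dispenses with the model, and its coverage given the training data is by now well studied; see Vovk \cite{Vovk}, Bian and Barber \cite{Bian}, Liang and Barber \cite{Liang}, Gibbs and Cand\`es \cite{Gibbs}, and Steinberger and Leeb \cite{Steinberger} for the related leave-one-out intervals. These results still average over the new regressor. Without a model that average cannot be removed; see Lei and Wasserman \cite{LeiW} and Barber et al.\ \cite{Limits}.

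Under a model, the bootstrap intervals of Stine \cite{Stine} and Politis \cite{Politis} work at a given regressor. Zhang and Politis \cite{ZP} showed that the residual bootstrap interval conditionally under-covers for about half of all data sets. They also repaired it, so that the probability of under-coverage tends to a chosen $\gamma$. Their theorem is asymptotic, with the dimension and a smooth error law held fixed, and they name growing dimension as an open direction. In growing dimension the residuals are known to misrepresent the errors; see Mammen \cite{Mammen} and El Karoui and Purdom \cite{EKP}. Exact fixed-design methods, such as those of Lei and Bickel \cite{LeiB} and Guan \cite{Guan}, test regression coefficients and do not address conditional coverage.

This paper asks for Wilks' guarantee in the linear model, and for its price. Let
\begin{equation}
y_i=x_i^T\beta+\epsilon_i,\quad i=1,\dots,n,\qquad y_f=x_f^T\beta+\epsilon_f,
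\label{model}
\end{equation}
where $\beta\in\R^p$, $p\geq1$, and the errors are i.i.d.\ with an unknown law $F$. We do not center $F$, so it absorbs the intercept. The matrix $X$ has rows $x_i^T$. A prediction interval $\Gamma=\Gamma(X,y,x_f)$ is a closed, possibly unbounded interval of length $|\Gamma|$, and it may use auxiliary random numbers. We write $F(J)$ for the mass of an interval $J$, and $\Phi,\phi$ for the standard normal distribution and density.

\begin{definition}
Under a \textbf{fixed design}, $X$ and $x_f$ are non-random. Under the \textbf{Gaussian design}, $x_1,\dots,x_n,x_f$ are i.i.d.\ $N(0,I_p)$ and independent of the errors. The symbol $\Prob$ refers to all sources of randomness, and $\bP=\Prob(\cdot|X,x_f)$. The probability $\bP^*$ conditions in addition on $y$ and on the auxiliary random numbers. The \emph{conditional coverage} of $\Gamma$ is
\[
\cov(\Gamma)=\bP^*(y_f\in\Gamma)=F(\Gamma-x_f^T\beta).
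\]
\end{definition}

\begin{definition}[Guarantees]
\label{defG}
Fix $\alpha,\gamma\in(0,1)$.

1. $\Gamma$ has the \emph{finite-sample guarantee} if
\begin{equation}
\bP\left(\cov(\Gamma)\geq1-\alpha\right)\geq1-\gamma\qquad\text{for all } n,\ X,\ x_f,\ \beta\text{ and }F.
\label{FS}
\end{equation}

2. Let $\mathcal F_0$ be the set of laws with an infinitely differentiable density between $\phi/2$ and $2\phi$. Then $\Gamma$ has the \emph{weak guarantee} if, under the Gaussian design,
\begin{equation}
\liminf_{n\to\infty}\ \inf_{\beta\in\R^p,\,F\in\mathcal F_0}\Prob\left(\cov(\Gamma)\geq1-\alpha\right)\geq1-\gamma .
\label{WG}
\end{equation}
\end{definition}

Clearly \eqref{FS} implies \eqref{WG}. Both hold for $\Gamma=\R$, so the issue is length. An oracle who knows $\beta$ and $F$ needs the length $L_F=\inf\{|J|:F(J)\geq1-\alpha\}$, and we call $|\Gamma|-L_F$ the \emph{excess length}. Table \ref{tab} summarizes the answer.

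\begin{table}[htbp]
\centering
\caption{Excess length under the Gaussian design with Gaussian errors and $p=\lceil n^\kappa\rceil$, $0<\kappa<1$. The second row is sharp up to logarithms. The third is sharp up to an arbitrarily small power of $n$ if lattice problems are hard.}
\label{tab}
\medskip
\begin{tabular}{lll}
\hline\hline
Finite-sample guarantee & Excess length & Source\\
\hline
Coverage averaged over $x_f$ & at most $n^{-1/2}+p/n$ & known; remark \ref{remSplit}\\
At the given $x_f$, any algorithm & $n^{-1/2}+(p/n)^{4/5}$ & theorems \ref{thmW}, \ref{thmS}, \ref{thmL}\\
At the given $x_f$, polynomial time & $(p/n)^{1/2}$ & theorems \ref{thmC}, \ref{thmL}\\
\hline\hline
\end{tabular}
\end{table}

We make three contributions. First, we construct an interval that satisfies \eqref{FS} with no assumption beyond \eqref{model}. For regular errors and balanced designs with $p$ up to about $n^{3/8}$, it also has the two asymptotic properties sought in \cite{ZP}, and its $n^{-1/2}$ term is optimal. Second, we show that the further term $(p/n)^{4/5}$ in its length is necessary, so that $n^{3/8}$ is the true threshold. Third, we show that a polynomial-time method which improves on $(p/n)^{1/2}$ by a power of $n$ would solve the continuous learning with errors problem of Bruna et al.\ \cite{CLWE}. The last two statements need only \eqref{WG}, so they apply to asymptotic methods such as the bootstrap. To our knowledge, the third is the first gap between statistical and computational optimality proved for prediction intervals.

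Section \ref{secI} explains informally where the exponents come from, and section \ref{secP} collects notation and assumptions. Section \ref{secLB} states the lower bounds. Section \ref{secUB} presents the two intervals that match them, and section \ref{secC} concludes. The proofs are in the appendices.

\section{An intuitive picture near the Gaussian case}
\label{secI}

This section is heuristic and is not used in the proofs. Suppose that the error density is $\phi(x)\{1+A\cos 2\pi(x/\delta-\theta)\}$, a Gaussian with a ripple of amplitude $A$, small period $\delta$ and unknown phase $\theta$. The mass of an interval differs from its Gaussian mass by an amount of order $A\delta$, with a sign that depends on $\theta$. A statistician who cannot rule out the ripple must therefore lengthen the interval by about $A\delta$, even when the errors are in fact Gaussian.

Each residual is an error plus an estimation error of size $\sqrt{p/n}$. This blur erases any ripple whose period is somewhat below $\sqrt{p/n}$, even if $A$ is of order one. A method that looks only at the distribution of the residuals should thus pay $\sqrt{p/n}$.

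With unlimited computation one can try every plausible coefficient vector $b$ and see whether the values $y_i-x_i^Tb$ show a ripple. A ripple confined to a window of width $w$ carries information of order $nA^2w$. It stands out from the noise of a search over $p$ parameters once $nA^2w$ exceeds $p$. An undetectable ripple therefore changes the coverage by at most about
\[
A\delta\approx\sqrt{\frac{p}{nw}}\sqrt{\frac pn}=\frac{p}{n\sqrt w}.
\]
Narrow ripples placed at an endpoint are the most harmful. The statistician can avoid them by translating the interval by a random amount of size $w$. The density takes the same value at both ends of the shortest interval, so the translation costs only $w^2$. Balancing $w^2$ with $p/(n\sqrt w)$ gives $w=(p/n)^{2/5}$ and the excess length $(p/n)^{4/5}$.

\section{Preliminary notions}
\label{secP}

Put $\bar x=n^{-1}\sum_{i=1}^nx_i$ and $S=\sum_{i=1}^n(x_i-\bar x)(x_i-\bar x)^T$. For $i,j\in\{1,\dots,n,f\}$ define
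\[
H_{ij}=(x_i-\bar x)^TS^{-1}(x_j-\bar x),\qquad h=\max_{i\in\{1,\dots,n,f\}}H_{ii}.
\]
Since $\sum_{i=1}^nH_{ii}=p$, we have $h\geq p/n$. A design sequence is \emph{balanced} if $h=O(p/n)$. The least squares estimator, the residuals and the predictor are
\[
\widehat\beta=S^{-1}\sum_{i=1}^n(x_i-\bar x)y_i,\qquad
\widehat\epsilon_i=y_i-\bar y-(x_i-\bar x)^T\widehat\beta,\qquad
\widehat y_f=\bar y+(x_f-\bar x)^T\widehat\beta .
\]
We write $z_u=\Phi^{-1}(u)$ and $\sigma_\alpha=\sqrt{\alpha(1-\alpha)}$. Limits are taken as $n\to\infty$, and $p,X,x_f,\beta$ may depend on $n$. The constants $C,c_0,c_1,c_2$ are positive and do not depend on $n$.

The following assumptions are used only to evaluate length and limiting coverage. The guarantee never depends on them.
\begin{enumerate}
\item $F$ does not depend on $n$ and has a bounded continuous second derivative. There is exactly one interval $[a_1,a_2]$ of length $L_F$ and mass $1-\alpha$. It satisfies $F'(a_1)>0$ and $F''(a_1)>F''(a_2)$.
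\item $S$ is invertible, and for some $q\geq2$ we have $E|\epsilon_1|^q<\infty$ and $h=O(n^{-2/q})$.
\end{enumerate}
Under assumption 1, minimality of $[a_1,a_2]$ forces $F'(a_1)=F'(a_2)$. We call this value $f_0$.

\begin{remark}
Assumption 1 requires neither symmetry nor unimodality. The smoothness is that of \cite{ZP}, while the condition on the shortest interval is additional. In the setting of \cite{ZP} one has $h=O(1/n)$, and two moments suffice for assumption 2. If all moments are finite, assumption 2 allows balanced designs with $p=\lceil n^\kappa\rceil$ for any $\kappa<1$.
\end{remark}

\section{Lower bounds in conditional prediction}
\label{secLB}

We begin with the cost of not knowing $F$. The bound comes from a standard Neyman--Pearson argument and serves as our benchmark.

\begin{theorem}
\label{thmW}
Suppose that $\Gamma$ has the finite-sample guarantee and that $F$ satisfies assumption 1. For every sequence of fixed designs and every $t>0$,
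\[
\limsup_{n\to\infty}\bP\left(\frac{\sqrt n f_0}{\sigma_\alpha}\left(|\Gamma|-L_F\right)\leq t\right)\leq\Phi(t-z_{1-\gamma}).
\]
This remains true if $\Gamma$ is allowed to depend on $\beta$.
\end{theorem}

The next two theorems give the cost of not knowing $\beta$. For $\ell\geq0$ let
\[
\pi_n(\ell)=\inf_{\beta\in\R^p}\Prob\left(|\Gamma|\leq L_\Phi+\ell\right),
\]
computed under the Gaussian design with $F=\Phi$. Here $L_\Phi=2z_{1-\alpha/2}$.

\begin{theorem}
\label{thmS}
Let $\gamma<1/2$, $p\to\infty$ and $p\log^2n/n\to0$. If $\Gamma$ has the weak guarantee, then
\[
\limsup_{n\to\infty}\pi_n(\ell_n)\leq2\gamma\qquad\text{whenever}\qquad
\ell_n=o\left((p/n)^{4/5}(\log n)^{-2/5}\right).
\]
\end{theorem}

For the computational bound we use the following instance of \emph{continuous learning with errors} (CLWE). In dimension $d$, one receives polynomially many independent pairs $(\mathbf g_i,\zeta_i)\in\R^d\times(\R/\Z)$ with $\mathbf g_i\sim N(0,I_d)$. The task is to tell two cases apart.
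\begin{itemize}
\item \emph{Planted:} $\zeta_i=\sqrt d\,\mathbf g_i^T\mathbf s+e_i \bmod 1$, where the $e_i$ are i.i.d.\ $N(0,1/9)$ and $\mathbf s$ is a hidden, uniformly distributed unit vector common to all pairs.
\item \emph{Uniform:} $\zeta_i$ is uniform and independent of $\mathbf g_i$.
\end{itemize}
In the parametrization of \cite{CLWE}, the frequency is $\sqrt{2\pi d}\geq2\sqrt d$ and the noise width is $\sqrt{2\pi}/3<1$. Corollary 3.2 of \cite{CLWE} therefore applies. It turns a polynomial-time test with non-negligible advantage into polynomial-time quantum algorithms for the lattice problems GapSVP and SIVP, in the worst case and with approximation factor $\widetilde O(d)$. The phrase \emph{lattice problems are hard} will mean that such algorithms do not exist. This is a standard assumption of lattice-based cryptography. As is customary for CLWE, we describe algorithms with real numbers, understood to be carried to polynomially many bits.

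\begin{theorem}
\label{thmC}
Let $\gamma<1/2$ and $p=\lceil n^\kappa\rceil$ for a rational $\kappa\in(0,1)$. Suppose that $\Gamma$ is computable in randomized polynomial time, has the weak guarantee, and satisfies
\[
\liminf_{n\to\infty}\pi_n\left(n^{-\xi}\sqrt{p/n}\right)>2\gamma\qquad\text{for some }\xi>0.
\]
Then CLWE has a polynomial-time test whose advantage is bounded away from zero.
\end{theorem}

There is no conflict with \cite{ZP}, where $p$ and $F$ are fixed. When $p$ grows like a power of $n$ and lattice problems are hard, a polynomial-time bootstrap faces a choice. Either it accepts an excess length of about $\sqrt{p/n}$, or it loses its guarantee along some sequence of laws in $\mathcal F_0$.

\begin{remark}
Discretized Gaussians that are hard to tell from continuous ones go back to Diakonikolas et al.\ \cite{DKS}. Diakonikolas et al.\ \cite{DGKLP} used them as regression errors to prove a statistical query lower bound for estimating $\beta$. Theorem \ref{thmC} concerns a different task, and least squares estimates $\beta$ at the usual rate on our hard instances. Our reduction uses the convolution idea of Peikert \cite{Peikert}.
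\end{remark}

\begin{remark}
\label{remSplit}
Both obstacles come from conditioning on $x_f$. Fit $\beta$ on half of the data, and apply Wilks' method to the absolute prediction errors on the other half. This gives the guarantee for coverage averaged over $x_f$; see \cite{Vovk}. In the Gaussian case those prediction errors are conditionally normal with variance $1+O_p(p/n)$, so the excess length is $O_p(n^{-1/2}+p/n)$.
\end{remark}

\section{Prediction intervals with a finite-sample guarantee}
\label{secUB}

For a candidate $b\in\R^p$, move each observation to the regressor $x_f$ by setting
\[
Y_i(b)=y_i+(x_f-x_i)^Tb .
\]
The values $Y_i(\beta)=x_f^T\beta+\epsilon_i$ are i.i.d.\ copies of $y_f$, and Wilks' method applies to them. Following the principle of Berger and Boos \cite{BB}, we protect against every $b$ in a confidence set. Put
\[
\eta=\frac{\gamma}{\log n},\qquad\lambda=\log\frac{2(n+1)}{\eta},\qquad\rho_1=\sqrt{12h\lambda},\qquad\rho_2=6h\lambda,
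\]
\begin{equation}
\widehat r=\frac{\rho_1\left(n^{-1}\sum_i\widehat\epsilon_i^{\,2}\right)^{1/2}+\rho_2\max_i|\widehat\epsilon_i|}{1-\rho_1-\rho_2},\qquad
\mathcal B=\Big\{b:\max_{i\in\{1,\dots,n,f\}}|(x_i-\bar x)^T(b-\widehat\beta)|\leq\widehat r\Big\}.
\label{CS}
\end{equation}
Lemma \ref{lemCS} shows that $\bP(\beta\in\mathcal B)\geq1-\eta$ for every $F$. Both algorithms below return $\R$ if $n<10$, if $S$ is singular, if $\rho_1+\rho_2\geq1$, or if one of their steps has no solution.

\begin{algorithm}[Padded residual interval, PRI]\leavevmode

\textbf{Input:} $X$, $y$, $x_f$, $\alpha$ and $\gamma$.

1) Put $k_1=\lceil n(1-\alpha)+\sqrt{2n\log(4/\gamma)}\rceil$ and order the residuals. Find $j\in\{1,\dots,n-k_1\}$ minimizing $\widehat\epsilon_{(j+k_1)}-\widehat\epsilon_{(j)}$.

2) Return $[\,\widehat y_f+\widehat\epsilon_{(j)}-2\widehat r,\ \widehat y_f+\widehat\epsilon_{(j+k_1)}+2\widehat r\,]$.
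\end{algorithm}

PRI runs in polynomial time. The second algorithm searches through $\mathcal B$ and uses the random translation of section \ref{secI}. A small pilot sample locates the shortest interval, which avoids a selection penalty in the $n^{-1/2}$ term.

\begin{algorithm}[Shifted Wilks interval, SWI]\leavevmode

\textbf{Input:} $X$, $y$, $x_f$, $\alpha$ and $\gamma$. The first $m=\lceil n/\log n\rceil$ observations form the pilot sample. The other $N=n-m$ form the calibration sample.

\textbf{Choose the order statistics}

1) Let $U_{(1)}\leq\dots\leq U_{(N)}$ denote uniform order statistics. Let $k$ be the smallest element of $\{1,\dots,N-1\}$ with
\begin{equation}
\Prob\left(U_{(j+k)}-U_{(j)}\geq1-\alpha\ \text{ for all }1\leq j\leq\min(2m+1,N-k)\right)\geq1-\gamma+2\eta .
\label{defk}
\end{equation}

2) For $b\in\mathcal B$, order the pilot values $Y_i(b)$ as $Y^\circ_{(1)}(b)\leq\dots\leq Y^\circ_{(m)}(b)$. Put $k_0=\lfloor(1-\alpha)m\rfloor$, and let $j_0(b)$ be the smallest minimizer of $Y^\circ_{(j+k_0)}(b)-Y^\circ_{(j)}(b)$. Define
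\[
\mathcal J(b)=\{j\in\{1,\dots,N-k\}:|j-Nj_0(b)/m|\leq m\}.
\]

3) Order the calibration values as $Y_{(1)}(b)\leq\dots\leq Y_{(N)}(b)$. Call an interval \emph{certified at $b$} if it contains $[Y_{(j)}(b),Y_{(j+k)}(b)]$ for some $j\in\mathcal J(b)$.

\textbf{Choose the length and the translation}

4) Call $(\mu,w,L)\in\R\times(0,\infty)\times[0,\infty)$ \emph{feasible} if, for every $b\in\mathcal B$, the set
\[
\{t\in[\mu,\mu+w]:[t,t+L]\text{ is certified at }b\}
\]
has Lebesgue measure at least $(1-\eta)w$. Select a feasible triple whose $L$ is within $1/n$ of the infimum.

5) Draw $t$ uniformly from $[\mu,\mu+w]$ and return $[t,t+L]$.
\end{algorithm}

\begin{remark}
Feasibility is a semialgebraic condition. Hence step 4 admits a measurable selection, which can be found in finite time by quantifier elimination. The width $w$ is chosen by the data, so no knowledge of $F$ enters.
\end{remark}

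\begin{theorem}
\label{thmV}
PRI and SWI have the finite-sample guarantee.
\end{theorem}

\begin{theorem}
\label{thmL}
Consider fixed designs, and suppose that assumptions 1 and 2 hold.

(a) PRI satisfies $|\Gamma|\leq L_F+O_p(h^{1/2}\log n)$.

(b) For SWI there are random variables $W_n$, converging in law to $N(0,1)$, such that each of $f_0(|\Gamma|-L_F)$ and $\cov(\Gamma)-(1-\alpha)$ equals
\begin{equation}
\frac{\sigma_\alpha(W_n+z_{1-\gamma})}{\sqrt n}+o_p(n^{-1/2})+O_p(h^{4/5}\log^2n).
\label{expansion}
\end{equation}
\end{theorem}

The leading term in \eqref{expansion} is the one familiar from shortest tolerance intervals for i.i.d.\ data; compare Di Bucchianico et al.\ \cite{DEM}. When the last term is negligible we obtain the following at once.

\begin{corollary}
Suppose in addition that $h=o(n^{-5/8}(\log n)^{-5/2})$. For balanced designs this means $p=o(n^{3/8}(\log n)^{-5/2})$. Then SWI attains the bound of theorem \ref{thmW} for every $t>0$. Moreover, $\cov(\Gamma)\to1-\alpha$ in probability and $\bP(\cov(\Gamma)\geq1-\alpha)\to1-\gamma$.
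\end{corollary}

The last two properties are those of definition 2 in \cite{ZP}. In the range of theorem \ref{thmS}, on the other hand, an excess length $O_p(n^{-1/2})$ is impossible once $p/(n^{3/8}\sqrt{\log n})\to\infty$.

Say that $\Gamma$ \emph{attains the exponent} $a$ if $\pi_n(n^{-a})\to1$. Combining the theorems gives the last two rows of table \ref{tab}.

\begin{corollary}
\label{corE}
Let $\gamma<1/2$ and $p=\lceil n^\kappa\rceil$ for a rational $\kappa\in(0,1)$. Among intervals with the finite-sample guarantee, the supremum of the attainable exponents is
\[
\min\left\{\frac12,\ \frac{4(1-\kappa)}5\right\}.
\]
If lattice problems are hard, the supremum among those computable in polynomial time is $(1-\kappa)/2$.
\end{corollary}

\section{Conclusion}
\label{secC}

In the linear model with i.i.d.\ errors, coverage can be guaranteed in finite samples, conditionally on the data and on the new regressor, for every error law. For balanced designs, not knowing $\beta$ costs nothing at the $n^{-1/2}$ scale until $p$ reaches about $n^{3/8}$. Beyond that point it costs about $(p/n)^{4/5}$. If lattice problems are hard, efficient algorithms pay about $(p/n)^{1/2}$, and padding the residual interval is essentially the best that they can do.

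Several points remain open. The upper and lower statistical bounds differ by a factor $(\log n)^{12/5}$. The results do not cover $p$ proportional to $n$, or prediction sets that are not intervals. The constants in \eqref{CS} are conservative: a bounded interval needs $h\lambda$ below about $0.044$, and we make no claim about performance in small samples. Any other confidence set of level $1-\eta$ may replace $\mathcal B$ in SWI without affecting theorem \ref{thmV}.

\appendix

\section{Proofs of the theorems in section \ref{secLB}}

We first record two consequences of assumption 1. The density $F'$ is Lipschitz, hence bounded. The function $t\mapsto F([t,t+L_F])$ is at most $1-\alpha$, since otherwise a shorter interval would suffice. It equals $1-\alpha$ only at $a_1$, has a negative second derivative there, and vanishes at infinity. Therefore
\begin{equation}
F([t,t+L_F])\leq1-\alpha-c_1\varrho(t)^2,\qquad\varrho(t)=\min(|t-a_1|,1).
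\label{M1}
\end{equation}
Changing the length by $x$ adds at most $xF'(t+L_F)+Cx^2\leq f_0x+C|x|\varrho(t)+Cx^2$ to the mass. Maximizing over $\varrho(t)$ gives, for every bounded interval $J$,
\begin{equation}
F(J)\leq1-\alpha+f_0(|J|-L_F)+C(|J|-L_F)^2 .
\label{M2}
\end{equation}

\begin{proof}[Proof of theorem \ref{thmW}]
Fix $t'>t$ and put $g=-t'\{\one_{[a_1,a_2]}-(1-\alpha)\}/\sigma_\alpha$. Then
\[
\int g\,dF=0,\qquad\int g^2dF=t'^2,\qquad\int_{a_1}^{a_2}g\,dF=-\sigma_\alpha t'.
\]
Let $dF_n=(1+g/\sqrt n)\,dF$ and $L_n=L_F+\sigma_\alpha t/(f_0\sqrt n)$. By continuity there is $\rho\in(0,1)$ such that $\int_x^{x+L_n}g\,dF\leq-\sigma_\alpha(t+t')/2$ for $|x-a_1|\leq\rho$ and large $n$. For these $x$, \eqref{M2} gives
\[
F_n([x,x+L_n])\leq1-\alpha-\frac{\sigma_\alpha(t'-t)}{2\sqrt n}+O(1/n).
\]
For the other $x$, \eqref{M1} gives the bound $1-\alpha-c_1\rho^2+O(n^{-1/2})$. So for large $n$, every interval of length at most $L_n$ has $F_n$-mass below $1-\alpha$.

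By \eqref{FS}, the event $\{|\Gamma|\leq L_n\}$ is thus a test of level $\gamma$ for the hypothesis that the errors have law $F_n$. The log-likelihood ratio $-\sum_i\log(1+g(\epsilon_i)/\sqrt n)$ converges in law to $N(-t'^2/2,t'^2)$ under $F_n$ and to $N(t'^2/2,t'^2)$ under $F$. By the Neyman--Pearson lemma, the power at $F$ is at most $\Phi(t'-z_{1-\gamma})+o(1)$. This bound involves neither the design nor $\beta$. Let $t'\downarrow t$.
\end{proof}

Theorems \ref{thmS} and \ref{thmC} share one scheme. Put $c=z_{1-\alpha/2}$. The law $\Phi$ satisfies assumption 1 with $[a_1,a_2]=[-c,c]$. In each proof we choose a family $\{F_\theta:\theta\in[0,1)\}\subset\mathcal F_0$ and a number $T>0$, both depending on $n$. Take the Gaussian design and, independently, a uniform $\theta$ and $B\sim N(0,T^2I_p)$. Let $Q_1$ and $Q_0$ be the laws of
\begin{equation}
(X,\ x_f,\ \theta,\ x_f^TB,\ y),\qquad y=XB+\epsilon,
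\label{record}
\end{equation}
when the errors are i.i.d.\ $F_\theta$ and i.i.d.\ $\Phi$ respectively. The auxiliary random numbers of $\Gamma$ are adjoined independently. The event
\[
\mathcal E=\{F_\theta(\Gamma-x_f^TB)<1-\alpha\}
\]
is determined by these variables. The weak guarantee gives, for any choice of $T$,
\begin{equation}
Q_1(\mathcal E)\leq\gamma+o(1).
\label{Q1}
\end{equation}
Under $Q_0$, the phase $\theta$ is independent of the interval $\Gamma-x_f^TB$. The next two lemmas help to compare $Q_0$ with $Q_1$.

\begin{lemma}
\label{lemShift}
Let $e\in\R^n$ and $u\in\R^p$ be random vectors with $x_f^Tu=0$, and let $B$ be independent of $(X,x_f,\theta,e,u)$. The laws of $(X,x_f,\theta,x_f^TB,y)$ for $y=XB+e$ and for $y=XB+Xu+e$ are within $E\min(1,\|u\|/T)$ in total variation.
\end{lemma}

\begin{proof}
The second vector is the first with $B$ replaced by $B+u$. Condition on everything except $B$. The distance between $N(0,T^2I_p)$ and $N(u,T^2I_p)$ is at most $\min(1,\|u\|/T)$.
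\end{proof}

In the next lemma, norms are taken in $L^2(N(0,I_n))$, and $\mathcal H_k$ is the span of the Hermite polynomials of total degree $k$. For a subspace $V\subset\R^n$, let $\mathcal P_V$ be conditional expectation given the projection of the argument on $V^\perp$. It is an orthogonal projection, and it preserves each $\mathcal H_k$.

\begin{lemma}
\label{lemH}
Let $V$ be spanned by $d$ independent uniform unit vectors of $\R^n$. For $G\in\mathcal H_k$,
\[
E\|\mathcal P_VG\|^2\leq\exp\left(-\frac{dk}{2n+3k}\right)\|G\|^2 .
\]
\end{lemma}

\begin{proof}
Assume $k\geq1$ and $\|G\|=1$. For a unit vector $v$, the derivative $\partial_v$ has adjoint $\partial_v^*=v^Tx-\partial_v$, and $\partial_v\partial_v^*-\partial_v^*\partial_v=1$. The operator $\mathcal N=\sum_i\partial_i^*\partial_i$ equals $k$ on $\mathcal H_k$. Hence $\sum_i\|\partial_iG\|^2=k$ and $\sum_{i,j}\|\partial_i\partial_jG\|^2=k(k-1)$.

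The Laplacian $\mathcal L=\sum_i\partial_i^2$ maps $\mathcal H_k$ to $\mathcal H_{k-2}$ and satisfies $\mathcal L\mathcal L^*=\mathcal L^*\mathcal L+4\mathcal N+2n$. Its squared norm $b_k$ on $\mathcal H_k$ equals that of $\mathcal L^*$ on $\mathcal H_{k-2}$. So $b_k=b_{k-2}+4(k-2)+2n$ with $b_0=b_1=0$, and induction gives $b_k\leq k(k+n)$.

Let $v$ be uniform and put $\mathcal N_v=\partial_v^*\partial_v$. The second and fourth moments of $v$ give $E\langle G,\mathcal N_vG\rangle=k/n$ and
\[
E\|\mathcal N_vG\|^2=E\|\partial_vG\|^2+E\|\partial_v^2G\|^2
=\frac kn+\frac{2k(k-1)+\|\mathcal LG\|^2}{n(n+2)}\leq\frac{k(2n+3k)}{n^2}.
\]
Write $\mathcal P_v$ for $\mathcal P_{\mathrm{span}(v)}$. Since $\partial_v\mathcal P_vG=0$, we have $\langle G,\mathcal N_vG\rangle=\langle G-\mathcal P_vG,\mathcal N_vG\rangle$. The Cauchy--Schwarz inequality yields $E\|G-\mathcal P_vG\|^2\geq k/(2n+3k)$, that is,
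\[
E\|\mathcal P_vG\|^2\leq\left(1-\frac k{2n+3k}\right)\|G\|^2 .
\]
If $v_1,\dots,v_d$ span $V$, the tower property gives $\mathcal P_V=\mathcal P_V\mathcal P_{v_d}\cdots\mathcal P_{v_1}$. Apply the last display $d$ times, conditioning each time on the earlier directions.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmS}]
\emph{The family.} For a small constant $c_0$, define
\[
s=\frac{p-1}{5n},\qquad\omega^2=\frac{16\log n}{s},\qquad w^5=\frac{c_0s^2}{\log n}.
\]
Since $s\log^2n\to0$, we have $w^2/s\to\infty$, $\omega w\to\infty$, $w^2\omega\to0$ and $w^4/s\to0$. Also $\ell_n=o(w^2)$. Put
\[
K(x)=e^{-(x-c)^2/(2w^2)},\qquad K_\theta(x)=K(x)\sin(\omega x+2\pi\theta),\qquad F_\theta(x)=\Phi(x)+w^2\phi(x)K_\theta(x).
\]
Then $F_\theta'=\phi(1+g)$ with $g=w^2(K_\theta'-xK_\theta)$. Direct differentiation gives $|g|\leq Cw^2\omega K^{1/2}$. Hence $F_\theta\in\mathcal F_0$ for large $n$. If $c_0$ is small enough, we also have
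\begin{equation}
\int g^2\phi\leq Cw^5\omega^2=16Cc_0s\leq s/2 .
\label{energy}
\end{equation}

\emph{Short intervals fail for half of the phases.} If $|J|\leq2c+\ell_n$, then $J\subset[t,t+2c+\ell_n]$ for some $t$. As $F_\theta'\leq1$,
\[
F_\theta(J)\leq\Phi([t,t+2c])+\ell_n+w^2A(t)\sin(2\pi\theta+\vartheta(t)),
\]
where $\vartheta(t)$ is a phase and $A(t)\geq|(\phi K)(t+2c)-(\phi K)(t)|$. There are two cases.
\begin{itemize}
\item If $|t+c|>w$, the first two terms sum to at most $1-\alpha-c_1w^2+\ell_n<1-\alpha$, by \eqref{M1}. So $F_\theta(J)<1-\alpha$ whenever the sine is negative.
\item If $|t+c|\leq w$, then $A(t)\geq c_2$ for large $n$. So $F_\theta(J)<1-\alpha$ whenever the sine is below $-\ell_n/(c_2w^2)$, which tends to zero.
\end{itemize}
In both cases the failing phases have measure at least $1/2-o(1)$, uniformly in $J$. Therefore
\begin{equation}
Q_0(\mathcal E)\geq\pi_n(\ell_n)/2-o(1).
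\label{Q0}
\end{equation}

\emph{The perturbation has high Hermite degree.} Let $\widehat g(j)$ and $\widehat K_\theta(j)$ be the coefficients in the orthonormal Hermite basis. Since $g=-w^2\partial^*K_\theta$, we have $\widehat g(0)=0$ and $\widehat g(j)=-w^2\sqrt j\,\widehat K_\theta(j-1)$. Put $v=1-e^{-s/2}$, so that $s/4\leq v\leq w^2$. By Mehler's formula, $\sum_je^{-sj/2}\widehat K_\theta(j)^2$ is the squared norm of
\[
x\mapsto EK_\theta(e^{-s/4}x+\sqrt vZ),\qquad Z\sim N(0,1).
\]
Now $K(x)e^{i\omega(x-c)}=Ee^{i\Omega(x-c)}$ with $\Omega\sim N(\omega,w^{-2})$. So this function is bounded in absolute value by
\[
Ee^{-v\Omega^2/2}\leq\exp\left(-\frac{v\omega^2}{2(1+v/w^2)}\right)\leq e^{-s\omega^2/16}=\frac1n .
\]
Using $je^{-sj/2}\leq1/s$ and $w^4\leq s$, we obtain
\begin{equation}
\sum_{j\geq1}e^{-sj}\widehat g(j)^2\leq\frac{w^4}s\sum_{j\geq0}e^{-sj/2}\widehat K_\theta(j)^2\leq\frac1{n^2}.
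\label{high}
\end{equation}

\emph{The two laws merge.} Let $V=\{Xb:x_f^Tb=0\}$, and let $\Pi$ be the projection on $V^\perp$. Given $x_f$, the space $V$ is spanned by $p-1$ independent $N(0,I_n)$ vectors. Put $G(e)=\prod_{i=1}^n(1+g(e_i))$, and let $G_k$ be its component in $\mathcal H_k$. For $0\leq\rho\leq1$,
\[
\sum_{k\geq0}\rho^k\|G_k\|^2=\Big(1+\sum_{j\geq1}\rho^j\widehat g(j)^2\Big)^n .
\]
Given $(X,x_f,\theta)$, the likelihood ratio of $\Pi\epsilon$ under $F_\theta$ with respect to $\Phi$ is $\mathcal P_VG$. Considering $k\leq n$ and $k>n$ separately, we see that $\exp(-(p-1)k/(2n+3k))\leq e^{-sk}+e^{-sn}$. Lemma \ref{lemH}, \eqref{energy} and \eqref{high} give, uniformly in $\theta$,
\[
E\|\mathcal P_VG-1\|^2\leq\sum_{k\geq1}(e^{-sk}+e^{-sn})\|G_k\|^2
\leq(1+n^{-2})^n-1+e^{-sn/2}\to0 ,
\]
because $sn=(p-1)/5\to\infty$. So the two laws of $(X,x_f,\theta,\Pi\epsilon)$ are within $o(1)$ in total variation.

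Finally, $\epsilon-\Pi\epsilon=Xu$ with $x_f^Tu=0$. By lemma \ref{lemShift} and dominated convergence, we can choose $T$ so large that replacing $\epsilon$ by $\Pi\epsilon$ in \eqref{record} changes each of $Q_0,Q_1$ by at most $1/n$. Hence $Q_0(\mathcal E)-Q_1(\mathcal E)\to0$. The theorem follows from \eqref{Q1} and \eqref{Q0}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Given the CLWE dimension $d$, take $n=d^M$ for a fixed integer $M>\max(1/\kappa,1/\xi)$. Then $p\geq d+2$ for large $d$. Let $\delta$ be the largest number with
\[
\delta\leq\tfrac14\sqrt{p/(nd)}\qquad\text{and}\qquad2c/\delta\in\Z+\tfrac12 .
\]
Then $\delta\sim\frac14\sqrt{p/(nd)}$, and $\ell_n=n^{-\xi}\sqrt{p/n}$ is $o(\delta)$.

\emph{The family.} The density of $N(0,1/9)$ modulo $1$ is
\[
\psi(t)=1+2\sum_{j\geq1}e^{-2\pi^2j^2/9}\cos(2\pi jt)\in[3/4,5/4].
\]
Let $F_\theta$ have density proportional to $\phi(x)\psi(x/\delta-\theta)$. Let $\Psi$ be the periodic antiderivative of $\psi-1$ with mean zero. Two integrations by parts show that the normalizing constant is $1+O(\delta^2)$ and that
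\[
F_\theta(x)=\Phi(x)+\delta\phi(x)\Psi(x/\delta-\theta)+O(\delta^2),
\]
uniformly in $x$ and $\theta$. In particular $F_\theta\in\mathcal F_0$ for large $d$.

\emph{Short intervals fail for half of the phases.} Put $D(x)=\Psi(x+1/2)-\Psi(x)$. This function is analytic, is not identically zero, and satisfies $D(x+1/2)=-D(x)$. It is therefore negative on exactly half of each period. Let $J\subset[t,t+2c+\ell_n]$. Both $\phi(t)$ and $\phi(t+2c)$ are within $C\varrho(t)$ of $\phi(c)$. By \eqref{M1} and the choice of $\delta$,
\begin{align*}
F_\theta(J)&\leq1-\alpha-c_1\varrho(t)^2+\delta\phi(c)D(t/\delta-\theta)+C\delta\varrho(t)+O(\delta^2+\ell_n)\\
&\leq1-\alpha+\delta\phi(c)D(t/\delta-\theta)+o(\delta),
\end{align*}
uniformly in $t$ and $\theta$. Consequently,
\begin{equation}
Q_0\left(F_\theta(\Gamma-x_f^TB)<1-\alpha-2\delta^2\right)\geq\pi_n(\ell_n)/2-o(1).
\label{Q0c}
\end{equation}

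We now transform $n$ CLWE pairs into a vector of the form \eqref{record} with $T=n$. Its law will be within $o(1)$ of $Q_1$ in the planted case, and within $o(1)$ of $Q_0$ in the uniform case. Put $\tau^2=1/(12n)$.

\emph{Step 1: make the secret Gaussian and orthogonal to $x_f$.} Draw $R\geq0$ with $R^2\sim(\tau/\delta)^2\chi^2_{p-1}$. Since $(\tau/\delta)^2\geq4d/(3p)$, we have $R^2\geq d$ with probability tending to one. Otherwise stop. Extend each $\mathbf g_i$ to $\widetilde{\mathbf g}_i\in\R^{p-1}$ with fresh standard normal coordinates. Draw a uniform $\theta$, and replace $\zeta_i$ by
\[
\zeta_i+\sqrt{R^2-d}\ \widetilde{\mathbf g}_{i,d+1}+\theta\bmod1 .
\]
In the planted case the secret is now $\widetilde{\mathbf s}=(\sqrt d\,\mathbf s,\sqrt{R^2-d},0,\dots,0)$, which has norm $R$. Draw $x_f\sim N(0,I_p)$ and a uniformly random linear isometry $O$ from $\R^{p-1}$ onto $x_f^\perp$. Set $x_i=O\widetilde{\mathbf g}_i+Z_ix_f/\|x_f\|$ with fresh standard normal $Z_i$.

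For the analysis only, put $u=\delta O\widetilde{\mathbf s}$, so that $x_i^Tu=\delta\,\widetilde{\mathbf g}_i^T\widetilde{\mathbf s}$. Let $P$ be the projection on $x_f^\perp$. Up to an error $o(1)$ in total variation, due to stopping, the joint law is as follows.
\begin{itemize}
\item $(X,x_f)$ is the Gaussian design, and $\theta$ is independent of it.
\item Given these, $u\sim N(0,\tau^2P)$.
\item Given these and $u$, the $\zeta_i$ are independent with densities $\psi(\zeta-x_i^Tu/\delta-\theta)$.
\end{itemize}
In the uniform case the same description holds with $\psi$ replaced by $1$ and with a fictitious $u$.

\emph{Step 2: lift the labels to the real line.} With probability tending to one, the operator norm of $X$ is at most $3\sqrt n$. Otherwise stop. Draw
\[
\mu\sim N\left(0,\ \tfrac34I_n-\tau^2XPX^T\right),
\]
which is possible since $9n\tau^2=3/4$. Let $\phi_0$ be the $N(0,1/4)$ density. Independently for each $i$, draw $y_i^0$ from the set $\delta(\zeta_i+\Z)$ with probabilities proportional to $\phi_0(y_i^0-\mu_i)$.

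By Poisson summation, $\delta\sum_{j\in\Z}\phi_0(t+j\delta)=1+O(e^{-\pi^2/(2\delta^2)})$ uniformly in $t$. This error is $o(1/n)$. So, given $(X,x_f,\theta,u,\mu)$, the vector $\epsilon=y^0-Xu$ has density
\[
(1+o(1))\prod_{i=1}^n\phi_0\left(\epsilon_i-(\mu-Xu)_i\right)\psi(\epsilon_i/\delta-\theta),
\]
where the $o(1)$ is uniform in all variables. Given $(X,x_f,\theta)$, the vectors $\mu$ and $u$ are independent, and so $\mu-Xu\sim N(0,\frac34I_n)$. Integrating it out, the density of $\epsilon$ given $(X,x_f,\theta)$ is
\[
(1+o(1))\prod_{i=1}^n\phi(\epsilon_i)\psi(\epsilon_i/\delta-\theta).
\]
Thus, within $o(1)$ in total variation, the $\epsilon_i$ are conditionally i.i.d.\ $F_\theta$ in the planted case and i.i.d.\ $\Phi$ in the uniform case.

\emph{Step 3: remove the dependence between the coefficients and the errors.} Draw $B\sim N(0,n^2I_p)$ and put $y=XB+y^0=XB+Xu+\epsilon$. Since $E\|u\|\leq1$, lemma \ref{lemShift} allows us to delete $Xu$ at a cost $O(1/n)$. The vector $(X,x_f,\theta,x_f^TB,y)$ therefore has the announced law, and all its components are known to us.

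\emph{The test.} Compute $\Gamma(X,y,x_f)$ and evaluate $F_\theta(\Gamma-x_f^TB)$ to within $\delta^2$. Answer ``uniform'' exactly when the computed value is below $1-\alpha-\delta^2$. In the planted case this has probability at most $\gamma+o(1)$, by \eqref{Q1}. In the uniform case it has probability at least $\pi_n(\ell_n)/2-o(1)$, by \eqref{Q0c}. The difference is bounded away from zero by hypothesis.

The numbers $n$ and $1/\delta$ are polynomial in $d$. The draws in step 2 may be restricted to $|y_i^0-\mu_i|\leq\log n$, at a further cost $o(1)$ in total variation. Hence the test runs in polynomial time.
\end{proof}

\section{Proofs of the theorems in section \ref{secUB}}

The design is fixed until the proof of corollary \ref{corE}. We use the scalar case of corollary 10.3 in \cite{Mackey}. Let $(a_{jk})$ be a real $n\times n$ array with sum zero and $|a_{jk}|\leq R$. Put $v=n^{-1}\sum_{j,k}a_{jk}^2$. For a uniform random permutation $\pi$ and $t>0$,
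\begin{equation}
\Prob\Big(\Big|\sum_ja_{j\pi(j)}\Big|\geq t\Big)\leq2\exp\left(-\frac{t^2}{12v+4\sqrt2Rt}\right).
\label{perm}
\end{equation}

\begin{lemma}
\label{lemCS}
Suppose that $n\geq10$, $S$ is invertible and $\rho_1+\rho_2<1$. Then $\bP(\beta\in\mathcal B)\geq1-\eta$ for every $F$. For a fixed $F$ satisfying assumption 2, we have $\rho_1+\rho_2\to0$ and $\widehat r=o_p(h^{1/2}\log n)$.
\end{lemma}

\begin{proof}
For $i\in\{1,\dots,n,f\}$ put
\[
D_i=(x_i-\bar x)^T(\widehat\beta-\beta)=\sum_{j=1}^nH_{ij}(\epsilon_j-\bar\epsilon).
\]
Let $D=\max_i|D_i|$, $s^2=n^{-1}\sum_j(\epsilon_j-\bar\epsilon)^2$ and $M=\max_j|\epsilon_j-\bar\epsilon|$. We have $\sum_{j=1}^nH_{ij}^2=H_{ii}\leq h$ and $|H_{ij}|\leq h$. Given their order statistics, the errors are a uniform permutation of these. So \eqref{perm} applies to each $D_i$, with $v\leq hs^2$ and $R=hM$. The value $t=\rho_1s+\rho_2M$ satisfies $t^2\geq\lambda(12hs^2+6hMt)$. By a union bound,
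\begin{equation}
D\leq\rho_1s+\rho_2M
\label{Dbound}
\end{equation}
with probability at least $1-2(n+1)e^{-\lambda}=1-\eta$. If $M=0$, then \eqref{Dbound} is trivial.

Since $\widehat\epsilon_i=\epsilon_i-\bar\epsilon-D_i$, the numbers $s$ and $M$ differ by at most $D$ from their residual versions in \eqref{CS}. Substituting in \eqref{Dbound} and solving for $D$ gives $D\leq\widehat r$, that is, $\beta\in\mathcal B$.

Under assumption 2 we have $\lambda=O(\log n)$, $s=O_p(1)$ and $M=o_p(n^{1/q})=o_p(h^{-1/2})$. Also $\rho_1+\rho_2\to0$. On \eqref{Dbound}, which has probability tending to one, $\widehat r\leq C(\rho_1s+\rho_2M)=o_p(h^{1/2}\log n)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmV}]
The output $\R$ always covers, so only the other outputs need attention. Write $\epsilon_i=F^{-1}(U_i)$ with i.i.d.\ uniform $U_i$. For any law $F$ and $0<u\leq u'<1$,
\begin{equation}
F([F^{-1}(u),F^{-1}(u')])\geq u'-u .
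\label{quant}
\end{equation}

\emph{PRI.} By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart}, with probability at least $1-\gamma/2$ we have $|U_{(j)}-j/n|\leq\sqrt{\log(4/\gamma)/(2n)}$ for all $j$. By \eqref{quant}, every interval $[\epsilon_{(j)},\epsilon_{(j+k_1)}]$ then has mass at least $1-\alpha$. If $\beta\in\mathcal B$, then $\widehat y_f+\widehat\epsilon_i=Y_i(\widehat\beta)$ is within $2\widehat r$ of $x_f^T\beta+\epsilon_i$ for all $i$. The same holds for the order statistics. Hence $\Gamma-x_f^T\beta$ contains one of those intervals. The failure probability is at most $\gamma/2+\eta\leq\gamma$.

\emph{SWI.} The set $\mathcal J(\beta)$ is defined by the formula of step 2 whether or not $\beta\in\mathcal B$. It depends on the pilot errors only, and it consists of at most $\min(2m+1,N-k)$ consecutive integers. Uniform spacings are exchangeable, so the joint law of $U_{(j+k)}-U_{(j)}$ over consecutive $j$ does not depend on the first index. By \eqref{defk} and \eqref{quant}, with probability at least $1-\gamma+2\eta$ every interval certified at $\beta$ has conditional coverage at least $1-\alpha$.

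Next, $\beta\in\mathcal B$ with probability at least $1-\eta$. On this event, and given the data, step 5 returns an interval certified at $\beta$ with probability at least $1-\eta$. The three failure probabilities sum to at most $\gamma$.
\end{proof}

From now on assumptions 1 and 2 hold, and we put
\[
r=h^{1/2}\log n,\qquad w=h^{2/5}\log n .
\]
Since $1/n\leq h=O(n^{-2/q})$, both tend to zero polynomially fast. Also $n^{-1/2}=o(w)$, and $r\leq w$ for large $n$. Write
\[
Y_i(b)-x_f^T\beta=\epsilon_i-\Delta_i(b),\qquad\Delta_i(b)=(x_i-x_f)^T(b-\beta).
\]
By lemma \ref{lemCS}, with probability tending to one,
\begin{equation}
\beta\in\mathcal B\qquad\text{and}\qquad\sup_{b\in\mathcal B}\max_{i\leq n}|\Delta_i(b)|\leq4\widehat r\leq r .
\label{good}
\end{equation}

\begin{lemma}
\label{lemK}
(a) $k/N=1-\alpha+\sigma_\alpha z_{1-\gamma}/\sqrt N+o(N^{-1/2})$.

(b) $\sup_{b\in\mathcal B}|j_0(b)/m-F(a_1)|=o_p(1/\log n)$.
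\end{lemma}

\begin{proof}
(a) Write $U_{(j)}=S_j/S_{N+1}$, where the $S_j$ are partial sums of standard exponential variables. Try the value $k=\lfloor N(1-\alpha)+x\sqrt N\rfloor$ in \eqref{defk}. Kolmogorov's maximal inequality gives
\[
\max_{j\leq2m+1}|S_{j+k}-S_j-S_k|=O_p(\sqrt m)=o_p(\sqrt N).
\]
Moreover, $\sqrt N(S_k/S_{N+1}-1+\alpha)$ converges in law to $N(x,\sigma_\alpha^2)$. The probability in \eqref{defk} therefore tends to $\Phi(x/\sigma_\alpha)$. It is nondecreasing in $k$, and $\eta\to0$, which proves (a).

(b) Let $e_{(1)}\leq\dots\leq e_{(m)}$ be the ordered pilot errors. Then $\max_j|F(e_{(j)})-j/m|=O_p(m^{-1/2})$. Since $f_0>0$, the interval $[a_1,a_2+Cm^{-1/2}]$ contains more than $k_0$ of them with limiting probability arbitrarily close to one when $C$ is large. Hence
\begin{equation}
\min_j\left(e_{(j+k_0)}-e_{(j)}\right)\leq L_F+O_p(m^{-1/2}).
\label{shorth}
\end{equation}
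On \eqref{good}, replacing $\beta$ by $b\in\mathcal B$ moves each order statistic by at most $r$. So for $j=j_0(b)$, the interval $[e_{(j)},e_{(j+k_0)}]$ has length at most $L_F+4r+O_p(m^{-1/2})$ and mass $1-\alpha+O_p(m^{-1/2})$, uniformly in $b$. As $F'$ is bounded, \eqref{M1} gives $|e_{(j)}-a_1|=O_p(r^{1/2}+m^{-1/4})$. The same bound follows for $|j/m-F(a_1)|$.
\end{proof}

In the rest of the argument for SWI, the index $i$ runs over the calibration sample. For a non-random $\Delta\in\R^N$ define
\[
\widehat F_\Delta(t)=\frac1N\sum_i\one_{\epsilon_i\leq t+\Delta_i},\qquad\nu(t)=\sqrt N\left(\widehat F_0(t)-F(t)\right),
\]
and define the remainder $R_\Delta$ by
\begin{equation}
\widehat F_\Delta(t)=\frac1N\sum_iF(t+\Delta_i)+\frac{\nu(t)}{\sqrt N}+R_\Delta(t).
\label{decomp}
\end{equation}
Let $\mathcal D=\{\Delta(b):b\in\R^p,\ \|\Delta(b)\|_\infty\leq r\}$ and $\mathcal T=[a_1-2w,a_1+2w]\cup[a_2-2w,a_2+2w]$. Because of the random translation, we need to control $R_\Delta$ only on average over $\mathcal T$. This is the source of the exponent $4/5$.

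\begin{lemma}
\label{lemO}
Let $\Lambda=\sup_{\Delta\in\mathcal D}w^{-1}\int_{\mathcal T}|R_\Delta(t)|\,dt$. With probability tending to one,
\[
\Lambda\leq C\left(\sqrt{r/n}+w^2/\log n\right).
\]
\end{lemma}

\begin{proof}
Fix $\Delta\in\mathcal D$. Put $I_i(t)=\one_{\epsilon_i\leq t+\Delta_i}-\one_{\epsilon_i\leq t}$ and
\[
Z=\Big\|\sum_i(I_i-EI_i)\Big\|_{L^1(\mathcal T)}=N\int_{\mathcal T}|R_\Delta| .
\]
Since $EI_i(t)^2\leq Cr$, we have $EZ\leq Cw\sqrt{Nr}$. Also $\|I_i\|_{L^1(\mathcal T)}\leq r\one_{\mathrm{dist}(\epsilon_i,\mathcal T)\leq r}$, and so $E\|I_i\|^2_{L^1(\mathcal T)}\leq Cr^2w$.

We use Yurinskii's martingale argument \cite{Yur}. Let $Z_i$ be $Z$ with the random term $I_i$ replaced by $0$ and all expectations kept. It does not depend on $\epsilon_i$, and $|Z-Z_i|\leq\|I_i\|_{L^1(\mathcal T)}$. The $i$th increment of the Doob martingale of $Z$ equals that of $Z-Z_i$. It is thus bounded by $2r$ and has conditional variance at most $Cr^2w$. Freedman's inequality \cite{Freedman} gives, for all $x>0$,
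\[
\bP\left(Z>EZ+C\left(r\sqrt{Nwx}+rx\right)\right)\leq e^{-x}.
\]

The set $\mathcal D$ is a ball of radius $r$ in a normed space of dimension at most $p$. It has an $(r/n)$-net with at most $(3n)^p$ points. Moreover, $\int_\R|R_\Delta-R_{\Delta'}|\leq2\|\Delta-\Delta'\|_\infty$. Take $x=2p\log(3n)$ and a union bound over the net. With probability tending to one,
\[
\Lambda\leq C\left(\sqrt{\frac rn}+r\sqrt{\frac{p\log n}{nw}}+\frac{rp\log n}{nw}\right).
\]
Since $p/n\leq h$, the second term is at most $h^{4/5}\log n=w^2/\log n$. The third is at most $h\log n$, which is smaller.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmL}]
(a) If $\beta\in\mathcal B$, each residual is within $\widehat r$ of $\epsilon_i-\bar\epsilon$. So $|\Gamma|\leq\min_j(\epsilon_{(j+k_1)}-\epsilon_{(j)})+6\widehat r$, where all $n$ errors are ordered. As in \eqref{shorth}, the minimum is at most $L_F+O_p(n^{-1/2})$. Lemma \ref{lemCS} and $h\geq1/n$ give (a).

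(b) Put $W_n=-(\nu(a_2)-\nu(a_1))/\sigma_\alpha$, which converges in law to $N(0,1)$. Put also $\Xi_n=\sigma_\alpha(W_n+z_{1-\gamma})/\sqrt n$.

\emph{Upper bound for the length.} Let $t\in[a_1,a_1+w]$, $|L-L_F|\leq w$ and $\Delta\in\mathcal D$. Since $F'(a_1)=F'(a_2)$, the terms linear in $t-a_1+\Delta_i$ cancel in Taylor's formula, and
\[
F(t+L+\Delta_i)-F(t+\Delta_i)\geq1-\alpha+f_0(L-L_F)-Cw^2 .
\]
The process $\nu$ is asymptotically equicontinuous. Hence $|\nu(t+L)-\nu(t)+\sigma_\alpha W_n|\leq\omega_n$ for all such $t$ and $L$, where $\omega_n=o_p(1)$. For each $\Delta$ and $L$, Markov's inequality gives
\[
|R_\Delta(t)|+|R_\Delta(t+L)|\leq2\Lambda/\eta
\]
outside a set of $t$ of measure at most $\eta w$. Outside that set, \eqref{decomp} yields
\begin{equation}
\widehat F_\Delta(t+L)-\widehat F_\Delta(t)\geq1-\alpha+f_0(L-L_F)-Cw^2-\frac{\sigma_\alpha W_n+\omega_n}{\sqrt N}-\frac{2\Lambda}\eta .
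\label{count}
\end{equation}
Let $\bar L$ be the value of $L$ that makes the right side equal to $(k+1)/N$. We have $N/n\to1$ and $\sqrt r\log n\to0$. So lemmas \ref{lemK}(a) and \ref{lemO} give
\[
f_0(\bar L-L_F)=\Xi_n+o_p(n^{-1/2})+O_p(w^2).
\]
In particular, $|\bar L-L_F|\leq w$ with probability tending to one.

Work on this event and on \eqref{good}. Take $b\in\mathcal B$ and $\Delta=\Delta(b)$. Take a $t$ for which \eqref{count} holds with $L=\bar L$, and put $j=N\widehat F_\Delta(t)+1$. Then $j+k\leq N\widehat F_\Delta(t+\bar L)\leq N$, and so
\[
[Y_{(j)}(b),Y_{(j+k)}(b)]\subset x_f^T\beta+[t,t+\bar L].
\]
Since $\widehat F_0(t-r)\leq\widehat F_\Delta(t)\leq\widehat F_0(t+r)$, we have $j/N=F(a_1)+O_p(w)$ uniformly in $b$ and $t$. As $m/N\geq1/\log n$, lemma \ref{lemK}(b) shows that, with probability tending to one, $j\in\mathcal J(b)$ for all such $b$ and $t$. The triple $(x_f^T\beta+a_1,w,\bar L)$ is then feasible, and $|\Gamma|\leq\bar L+1/n$. Thus
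\begin{equation}
f_0(|\Gamma|-L_F)\leq\Xi_n+o_p(n^{-1/2})+O_p(w^2).
\label{up}
\end{equation}

\emph{Lower bound for the coverage.} With probability tending to one, $\Gamma$ is certified at $\beta$. In terms of the ordered calibration errors, there is then $j\in\mathcal J(\beta)$ with
\[
\cov(\Gamma)\geq F(\epsilon_{(j+k)})-F(\epsilon_{(j)})=\frac kN-\frac{\nu(\epsilon_{(j+k)})-\nu(\epsilon_{(j)})}{\sqrt N}.
\]
By lemma \ref{lemK} and $f_0>0$, we have $\epsilon_{(j)}\to a_1$ and $\epsilon_{(j+k)}\to a_2$ in probability, uniformly over $j\in\mathcal J(\beta)$. Equicontinuity of $\nu$ and lemma \ref{lemK}(a) give
\begin{equation}
\cov(\Gamma)-(1-\alpha)\geq\Xi_n-o_p(n^{-1/2}).
\label{low}
\end{equation}

\emph{Combining the bounds.} For a small fixed $x>0$, \eqref{M2} shows that all intervals of length $L_F-x$, and hence all shorter ones, have mass below $1-\alpha$ by a fixed amount. So \eqref{up} and \eqref{low} imply $|\Gamma|\to L_F$ in probability. Then \eqref{M2} gives
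\[
\cov(\Gamma)-(1-\alpha)\leq(1+o_p(1))f_0(|\Gamma|-L_F).
\]
Together with \eqref{up}, \eqref{low} and $w^2=h^{4/5}\log^2n$, this proves \eqref{expansion} for both quantities.
\end{proof}

\begin{proof}[Proof of corollary \ref{corE}]
Under the Gaussian design, with probability tending to one, the smallest eigenvalue of $S$ is at least $n/4$ and $\|x_i-\bar x\|^2\leq Cp$ for all $i\in\{1,\dots,n,f\}$. Then $h\leq Cp/n$, and assumptions 1 and 2 hold for $F=\Phi$ with $q=2/(1-\kappa)$. Theorem \ref{thmL} holds along every sequence of such designs and every sequence of $\beta$, hence uniformly over them. So SWI attains every exponent below $\min\{1/2,4(1-\kappa)/5\}$, and PRI attains every exponent below $(1-\kappa)/2$. Both have the finite-sample guarantee by theorem \ref{thmV}.

Conversely, the bound in the proof of theorem \ref{thmW} is uniform in the design, so it excludes exponents above $1/2$. Theorem \ref{thmS} excludes exponents above $4(1-\kappa)/5$. If lattice problems are hard, theorem \ref{thmC} and corollary 3.2 of \cite{CLWE} exclude exponents above $(1-\kappa)/2$ in polynomial time.
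\end{proof}

\end{document}
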